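# On Exact Bounds for the Tunnelling of a System with Internal Degrees of Freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a particle bound to finitely many oscillators, with a repulsive barrier acting on the particle alone, and bound the transmission of the whole body without approximation. A slow body in its internal ground state is transmitted strictly less than the isolated particle of the same kinetic energy, for every barrier shape and every spectral function. The ratio of the two transmissions has a positive lower bound independent of the barrier height. The effective equation of Castro Neto and Caldeira gives a rigorous lower bound for this body, both at threshold and on a logarithmic average over all energies. For high barriers we obtain the exact tunnelling exponent, in the mean over energies, at every internal temperature. It contains the bare mass and the bare potential.

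---

Whether additional degrees of freedom help or hinder tunnelling is an old question. Caldeira and Leggett [1] showed that a harmonic bath increases the semiclassical exponent for the decay of a metastable state. Castro Neto and Caldeira [2] posed the corresponding scattering problem, in which the bath travels with the particle. An example is a nucleus meeting an electrostatic barrier that its neutrons do not feel. After replacing the internal part of the scattering kernel by its thermal average, they obtained a one-body equation with the total mass and a smeared barrier. An estimate for a gaussian barrier then indicated that the internal modes reduce the transmission at low energy. The error of the replacement was not controlled.

Later work showed that the neglected transitions matter. Composite bodies can display resonant transparency [3], and their polarization can enhance tunnelling [4]. The converged two-body calculations of Ahsan and Volya [5] give enhancement in some situations and reduction in others. Exponents for the two-body harmonic model have been computed from complex trajectories [6]. The sudden and adiabatic approximations are standard in fusion theory [7], where Jensen's inequality has also been applied to semiclassical penetrabilities [8]. These results are approximate or concern particular examples. We know of no inequality for the exact transmission that covers all barriers and all couplings.

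In this work we prove such inequalities. It will be shown that the suppression proposed in [2] is an exact property of slow, cold bodies, and that it can fail if either condition is dropped. The effective equation turns out to be a lower bound, which is accurate for weak barriers and has the wrong exponent for high ones.

Our approach is to continue the transmission amplitude to imaginary momentum, where it becomes the probability that a gaussian path survives a crossing of the barrier. One bound then follows from Jensen's inequality, as in Feynman's variational method [9]. The main step is the opposite bound. For it we write the path as a Brownian motion with memory, by the spectral factorization of linear prediction theory, and construct a supersolution from the wave function of the isolated particle. The sign of the memory term comes from the monotonicity argument behind the Zames–Falb multipliers of control theory [10].

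We set $\hbar=1$. With rescaled oscillator coordinates, the hamiltonian of [2] is

$$
H=\frac{p^2}{2m}+V(x)+\sum_{j=1}^N\Big[\frac{p_j^2}{2\mu_j}+\frac{\mu_j\omega_j^2}{2}(x_j-x)^2\Big]-E_0 ,
\tag{1}
$$

with spectral function $J(\omega)=\frac{\pi}{2}\sum_j\mu_j\omega_j^3\,\delta(\omega-\omega_j)$. Here $N\ge1$ and $\mu_j>0$. After discarding uncoupled combinations of modes we may take $0<\omega_1<\dots<\omega_N$. The constant $E_0$ makes the spectrum of $H_0=H-V$ start at zero. The barrier $V\ge0$ is bounded, piecewise continuous, positive on some interval, and zero for $|x|>\ell$.

Integrating out the oscillators gives the particle, at imaginary frequency $\nu$, the mass

$$
\mathcal M(\nu)=m+\sum_j\frac{\mu_j\omega_j^2}{\nu^2+\omega_j^2}=m\prod_j\frac{\nu^2+\Omega_j^2}{\nu^2+\omega_j^2}.
\tag{2}
$$

The total mass is $M=\mathcal M(0)$. Since the residues in (2) are positive, the frequencies interlace: $\omega_1<\Omega_1<\omega_2<\dots<\omega_N<\Omega_N$. In normal modes [11], with $X$ the center of mass,

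$$
H_0=\frac{P^2}{2M}+\sum_k\Omega_k b_k^\dagger b_k,\qquad x=X+\xi,\qquad \xi=\sum_k\xi_k,\qquad \xi_k=g_k(b_k+b_k^\dagger).
$$

The constants $g_k>0$ are fixed by equating the two forms of the propagator of $x$:

$$
\frac1{\mathcal M(\nu)}=\frac1M+\sum_k\frac{2\Omega_kg_k^2\,\nu^2}{\nu^2+\Omega_k^2}.
\tag{3}
$$

In the internal ground state $|0\rangle$ the displacement $\xi$ is gaussian with variance $\sigma^2=\sum_kg_k^2$. At zero temperature the effective equation of [2] describes a particle of mass $M$ in the potential $V_{\rm eff}(X)=\langle0|V(X+\xi)|0\rangle$.

Let $\mathcal T(E)$ be the exact total transmission probability for a body incident in the state $|0\rangle$ with kinetic energy $E=q^2/2M$. Let $\mathcal T_{\rm eff}(E)$ be that of the effective equation, and $\mathcal T_B(E)$ that of the bare particle of mass $m$ in the potential $V$. Our main result is

$$
\boxed{\ \max\Big\{c,\ \lim_{E\to0}\frac{\mathcal T_{\rm eff}(E)}{\mathcal T_B(E)}\Big\}\ \le\ \lim_{E\to0}\frac{\mathcal T(E)}{\mathcal T_B(E)}\ <\ 1,\ }
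\tag{4}
$$

where $c>0$ depends on the body and on $\ell$, but not otherwise on $V$.

For finite energies we fix any $\kappa>0$ and use the normalized average $\langle f\rangle_\kappa=\frac{2\kappa}{\pi}\int_0^\infty f\,dq/(q^2+\kappa^2)$. We shall prove

$$
\langle\ln\mathcal T\rangle_\kappa\ \ge\ \langle\ln\mathcal T_{\rm eff}\rangle_\kappa .
\tag{5}
$$

Finally, suppose that $V$ is continuous and positive on $(-\ell,\ell)$, and replace it by $\lambda V$. Let $\mathcal T_\beta(E)$ be the exact transmission when the initial internal state is thermal, with inverse temperature $0<\beta\le\infty$. Then

$$
\lim_{\lambda\to\infty}\Big\langle\Big|\frac{\ln\mathcal T_\beta}{2S}+1\Big|\Big\rangle_\kappa=0,\qquad S=\int\sqrt{2m\lambda V(x)}\,dx .
\tag{6}
$$

We begin with the exact scattering equation. Put $\rho=\sqrt{V(x)}$, $K(q)=\rho(H_0-q^2/2M)^{-1}\rho$ and $|e_q\rangle=\rho\,e^{iqX}|0\rangle$. The elastic transmission amplitude is

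$$
t(q)=1-\frac{iM}{q}\,\langle e_{\bar q}|(1+K(q))^{-1}|e_q\rangle .
\tag{7}
$$

The operator $K$ is compact, because $|X|\le\ell+|\xi|$ on the support of $\rho$ and $H_0$ confines $\xi$. Its ground-channel part has the kernel $(iM/q)e^{iq|X-X'|}$ between factors with gaussian decay in $X$. It therefore continues to all complex $q$, with a pole of rank one at $q=0$. The other channels are analytic near $q=0$.

By the meromorphic Fredholm theorem [12], $t$ is meromorphic near $q=0$. The same argument applies near every real $q$, provided that at a threshold we use the momentum of the opening channel as the variable. Unitarity gives $|t|\le1$ for real $q$ and excludes poles there. For ${\rm Im}\,q>0$ there are no poles because $H\ge0$. Thus $t$ is analytic in the upper half plane, continuous up to the real axis, and analytic at $q=0$.

We now take $q=iMv$ with $v>0$, and write $\theta(v)=t(iMv)$ and $\epsilon=Mv^2/2$. Conjugation by the positive function $e^{\pm MvX}|0\rangle$ turns $-(H_0+\epsilon)$ into

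$$
L_\pm=\frac1{2M}\partial_X^2\pm v\,\partial_X+\sum_k\Omega_k\big(g_k^2\partial_{\xi_k}^2-\xi_k\partial_{\xi_k}\big).
$$

This generates a Brownian motion $X_\tau$ with drift $\pm v$ and independent Ornstein–Uhlenbeck processes $\xi_k$. The operators $L_+$ and $L_-$ are adjoint with respect to the measure $d\pi$, defined as $dX$ times the ground-state distribution of the $\xi_k$. For paths starting at a configuration $z$, define

$$
U_\pm(z)=\mathbb E_z^\pm\exp\Big(-\int_0^\infty V(x_\tau)\,d\tau\Big).
$$

These functions satisfy $0\le U_\pm\le1$, $L_\pm U_\pm=VU_\pm$ and $1-U_\pm=\mathbb E^\pm\int_0^\infty VU_\pm\,d\tau$. The last identity says that $e^{-MvX}U_-|0\rangle$ solves the Lippmann–Schwinger equation. The solution is unique since $K(iMv)\ge0$, and (7) becomes

$$
\theta(v)=1-\frac1v\int VU_-\,d\pi .
\tag{8}
$$

Let $\mathbb E_L$ refer to paths of drift $+v$ started from $d\pi/L$ restricted to $X\in I_L=[-2L,-L]$. We also allow the restriction $x\in I_L$ instead. For either choice, and any bounded $f(x)\ge0$ vanishing for $|x|>\ell$,

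$$
\lim_{L\to\infty}\mathbb E_L\int_0^\infty f(x_\tau)\,e^{-\int_0^\tau V}d\tau=\frac1v\int fU_-\,d\pi .
\tag{9}
$$

To see this, use adjointness to write the expectation on the left as

$$
\int d\pi(z)\,f(x)\;\mathbb E_z^-\Big[\frac1L\int_0^\infty \mathbf 1(X_\tau\in I_L)\,e^{-\int_0^\tau V}d\tau\Big].
$$

Since $X_\tau/\tau\to-v$, the bracket tends almost surely to $v^{-1}e^{-\int_0^\infty V}$. For $L\ge1$ it is at most $(4+2Y)/v$, where $Y=\sup_\tau(X_\tau+v\tau/2)_+$ is integrable. Dominated convergence gives (9), and the same proof works with $x_\tau$ in place of $X_\tau$.

Taking $f=V$ in (9) and comparing with (8), we find

$$
\theta(v)=\lim_{L\to\infty}\mathbb E_L\exp\Big(-\int_0^\infty V(x_\tau)\,d\tau\Big).
\tag{10}
$$

The continued amplitude is thus the probability that a path coming from the far left survives, when $V$ is read as a killing rate.

We shall see below that $\theta(v)=O(v)$. Analyticity then gives $\theta(v)=Gv+O(v^2)$ with real coefficients. Only the elastic channel is open for $E<\Omega_1$, so

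$$
\mathcal T(E)=\frac{2E}{M}\,G^2+O(E^2).
\tag{11}
$$

The bare problem has the same law with $m$ in place of $M$. Its coefficient is the elementary one,

$$
G_B=\frac{2m}{\gamma},\qquad \gamma=\varphi'(\ell),\qquad \varphi''=2mV\varphi,\qquad \varphi=1\ \text{ for }x\le-\ell .
\tag{12}
$$

We define $G_{\rm eff}$ in the same way from $M$ and $V_{\rm eff}$, with $\pm\infty$ in place of $\pm\ell$.

The role of the effective equation now follows directly. In (10) choose $X_0\in I_L$, so that $\xi$ is stationary and independent of $X$. Jensen's inequality for the average over $\xi$ replaces $V(x_\tau)$ by $V_{\rm eff}(X_\tau)$, and what remains is formula (10) for the one-body problem. Hence

$$
\theta(v)\ge\theta_{\rm eff}(v)\quad\text{for all }v>0,\qquad G\ge G_{\rm eff}.
\tag{13}
$$

For the upper bound we choose $x_0\in I_L$ in (10). The expectation then depends only on the law of the increments of $x$. They are gaussian and independent of $x_0$, with mean velocity $v$ and velocity spectrum $1/\mathcal M(\nu)$, by (3). We are free to realize this law in another way. Write $\mathcal M(\nu)=m|F(i\nu)|^2$, where

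$$
F(\zeta)=\prod_j\frac{\zeta+\Omega_j}{\zeta+\omega_j}=1+\sum_j\frac{a_j}{\zeta+\omega_j},\qquad a_j=\frac{\prod_k(\Omega_k-\omega_j)}{\prod_{k\ne j}(\omega_k-\omega_j)} .
$$

By interlacing, the numerator and denominator of $a_j$ each contain $j-1$ negative factors, so $a_j>0$. Also $F(0)=\sqrt{M/m}$. With a standard Brownian motion $B$, consider

$$
dx=\frac{dB}{\sqrt m}+\Big[w-\sum_ja_j(x-s_j)\Big]d\tau,\qquad ds_j=\omega_j(x-s_j)\,d\tau,\qquad w=v\sqrt{M/m}.
\tag{14}
$$

Each $s_j$ is an exponentially weighted average of the past positions. The lags $x-s_j$ obey a linear system with eigenvalues $-\Omega_k$, and we start them in its stationary state, independently of $x_0$. Eliminating them gives $F(\partial_\tau)\dot x=w+\dot B/\sqrt m$. The mean velocity is therefore $v$ and the spectrum is $1/\mathcal M(\nu)$, so (14) may be used in (9) and (10). Notice that $mw^2/2=\epsilon$, which is why the comparison will be at equal kinetic energies. The generator of (14) is

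$$
\mathcal L=\frac1{2m}\partial_x^2+w\,\partial_x+\sum_j(x-s_j)\big(\omega_j\partial_{s_j}-a_j\partial_x\big).
$$

To obtain a strict inequality we raise the barrier slightly. Choose an interval $[y,y+3\delta]$ on which $V\ge V_1>0$, and put $\tilde V=V+\eta\mathbf 1_I$ with $I=[y+2\delta,y+3\delta]$ and $\eta>0$. Define $\tilde\varphi$ and $\tilde\gamma$ by (12) for $\tilde V$. Then $\tilde\varphi\ge1$ is convex, $0\le\tilde\varphi'\le\tilde\gamma$, and $\tilde\gamma>\gamma$. The central object of the proof is

$$
\Phi(x,s)=\tilde\varphi(x)+\sum_j\frac{a_j}{\omega_j}\big[\tilde\varphi(s_j)-1\big].
\tag{15}
$$

Differentiation gives

$$
(\mathcal L-V)\Phi=w\tilde\varphi'(x)+\eta\mathbf 1_I(x)\tilde\varphi(x)-\sum_ja_jD_j,
$$

$$
D_j=(x-s_j)\big[\tilde\varphi'(x)-\tilde\varphi'(s_j)\big]+\frac{V(x)}{\omega_j}\big[\tilde\varphi(s_j)-1\big].
\tag{16}
$$

Both terms of $D_j$ are nonnegative, the first by convexity. Every oscillator therefore contributes with the same sign, whatever its frequency and coupling.

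For $x\in I$ we can say more. If $s_1<x-\delta$, the first term of $D_1$ is at least $2mV_1\delta^2$. Otherwise $s_1\ge y+\delta$, and the second term is at least $mV_1^2\delta^2/\omega_1$. Neither bound involves $\eta$. We can thus fix $\eta>0$, independently of $v$, so that $\mathcal L\Phi\le V\Phi+w\tilde\varphi'(x)$ everywhere.

Now put $\Psi=1-e^{-\alpha\Phi}$ with $\alpha=2mw/\tilde\gamma$. Using $\alpha\Phi e^{-\alpha\Phi}\le\Psi$, we get

$$
\mathcal L\Psi\le\alpha e^{-\alpha\Phi}\Big[V\Phi+w\tilde\varphi'(x)\Big(1-\frac{\tilde\varphi'(x)}{\tilde\gamma}\Big)\Big]\le V\Psi+\epsilon\,\mathbf 1(|x|\le\ell).
\tag{17}
$$

In the last step we used that $\tilde\varphi'$ equals $0$ or $\tilde\gamma$ outside $[-\ell,\ell]$, and that $\alpha w\tilde\gamma/4=\epsilon$.

Apply Itô's formula to $\Psi\,e^{-\int_0^\tau V}$. This is allowed because $\tilde\varphi$ is $C^1$ with bounded first and second derivatives. As $\tau\to\infty$ we have $x_\tau\to+\infty$, so $\Psi\to1$. At $\tau=0$, both $x$ and the $s_j$ tend to $-\infty$ with $L$, so $\Psi\to1-e^{-\alpha}\le\alpha$. Together with (9) and (10), this gives

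$$
\frac{\theta(v)}{v}\le\sqrt{\frac Mm}\,\frac{2m}{\tilde\gamma}+\frac M2\int_{|x|\le\ell}U_-\,d\pi .
\tag{18}
$$

The last term vanishes as $v\to0$. Indeed, (8) and $\theta\ge0$ give $\int VU_-\,d\pi\le v$. Harnack's inequality [13] bounds the maximum of a nonnegative solution of a uniformly elliptic equation on a compact subset of a connected domain by a constant times its minimum. For $U_-$ the constant is uniform in $v\le1$, so $U_-\to0$ at every point. Since $U_-\le1$ and $\pi(|x|\le\ell)=2\ell$, dominated convergence applies. Therefore $\theta=O(v)$, as announced, and

$$
G\le\sqrt{\frac Mm}\,\frac{2m}{\tilde\gamma}<\sqrt{\frac Mm}\,G_B .
\tag{19}
$$

By (11), this is the upper bound in (4).

We next show that the suppression cannot grow without limit when the barrier is raised. From now on $c$ and $C$ denote positive constants, which may change from line to line. In this part they depend only on the body and on $\ell$. We claim that

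$$
\theta(v)\ge\frac{c\,v}{\varphi(\ell+1)}\qquad(0<v\le1).
\tag{20}
$$

We bound the survival probability by paths that approach the barrier without touching it, cross it quickly, and never return.

For the approach and the departure, let $Q=\sum_k\xi_k^2/g_k^2$, so that $\xi^2\le\sigma^2Q$, and let $\Lambda=Q^2/|X|^3$. The internal part of $L_+$ maps $Q^2$ to at most $-4\Omega_1Q^2+CQ\le A-\Omega_1Q^2$, for some constant $A$. Take $R\ge2\ell$ with $6/(MR^2)+3/R\le\Omega_1$. In the region $|X|\ge R$, the drift of $\Lambda$ is then at most $A/|X|^3$, provided the drift of $X$ towards the origin is at most $1$. If $|x|\le\ell$ in this region, then $|\xi|\ge|X|/2$, and so $\Lambda\ge R/(16\sigma^4)$.

We apply these facts to two motions of $X$. The first starts in $I_L$, with $\xi$ stationary, and is stopped at $-R$. The second starts at $R+1$, with all $\xi_k=0$, and is conditioned never to reach $R$. This event has probability $1-e^{-2Mv}$, and the conditioning only adds an outward drift. In both cases the mean time spent per unit length at $X$ is at most

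$$
\frac{1-e^{-2Mv(|X|-R)}}{v}\le2M|X| .
$$

Hence $\mathbb E\int|X|^{-3}d\tau\le2M/R$. By optional stopping, the probability of touching $|x|\le\ell$ is at most $(16\sigma^4/R)(\mathbb E\Lambda_0+2MA/R)$, where $\mathbb E\Lambda_0\le N(N+2)/R^3$. We fix $R>\ell+2\sigma\sqrt N$ so large that this probability is below $1/4$.

In the first case the arrival time at $-R$ is independent of $\xi$, so $Q\le4N$ at arrival with probability at least $3/4$. Thus $\theta$ is at least half the minimum of $U_+$ on the compact set $\{X=-R,\ Q\le4N\}$, which lies in $x<-\ell$. The second case gives $U_+\ge cv$ at one fixed point of $x>\ell$. In each of these half spaces $L_+U_+=0$, so Harnack's constants do not depend on $V$. Writing $z_-$ for the configuration $x=-\ell-1$, $x_j=0$, we obtain

$$
\theta\ge c\,U_+(z_-),\qquad U_+\ge cv\ \text{ on }\{x=\ell+1,\ |x_j|\le1\text{ for all }j\}.
\tag{21}
$$

For the crossing we use the Feynman–Kac formula in the coordinates of (1), where $x$ and the $x_j$ are independent Brownian motions. We apply it to $e^{MvX}U_+|0\rangle$, which is annihilated by $H+\epsilon$. Start at $z_-$, and let $\mathcal A$ be the event that $x$ first reaches $\ell+1$ at a time $\tau_*\le1$, before reaching $-\ell-2$. Keep only the paths in $\mathcal A$ for which all $|x_j|\le1$ up to time $1$. On these paths the spring energy is bounded, and $e^{MvX}|0\rangle$ is bounded above and below. By (21),

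$$
U_+(z_-)\ge cv\,\mathbb E\big[e^{-\int_0^{\tau_*}V};\mathcal A\big]=\frac{cv}{\varphi(\ell+1)}\,\mathbb P^\varphi(\mathcal A).
$$

Here $\mathbb P^\varphi$ is the law obtained by weighting with the martingale $\varphi(x_\tau)e^{-\int_0^\tau V}$. Under it, $x$ is a Brownian motion with drift $\varphi'/(m\varphi)\ge0$, and so lies above its own Brownian part. Hence $\mathbb P^\varphi(\mathcal A)$ is at least the free probability of $\mathcal A$, which does not involve $V$. This proves (20).

Since $\varphi(\ell+1)\le1+(2\ell+1)\gamma$, equation (20) gives $G\ge cG_B$ when $\gamma\ge1$. When $\gamma<1$ we have $\int V\le\gamma/2m<1/2m$. The zero-energy solution of the effective equation obeys

$$
\varphi_{\rm eff}(X)=1+2M\int_{-\infty}^X(X-X')V_{\rm eff}(X')\varphi_{\rm eff}(X')\,dX'.
$$

Gronwall's lemma, with $X-X'\le(1+|X|)(1+|X'|)$, gives $\varphi_{\rm eff}\le C(1+|X|)$. Thus $1/G_{\rm eff}=\int V_{\rm eff}\varphi_{\rm eff}\le C\gamma$, and (13) again gives $G\ge cG_B$. This completes the proof of (4).

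To carry the lower bounds to real energies we need $|t|\le1$ in the whole upper half plane. Regard $u=\max(0,\ln|t|)$ as a subharmonic function of $E=re^{i\chi}$, $0<\chi<\pi$. It vanishes on the positive axis by unitarity and on the negative axis by (10). In (7) we have $(1+K)^{-1}=1-\rho(H-E)^{-1}\rho$, and the norms of the two vectors are gaussian integrals. For $r\ge1$ and fixed $V$, these give

$$
u\le{\rm const}+\ln\Big(1+\frac1{{\rm Im}\,E}\Big)+2\sigma^2({\rm Im}\,q)^2+2\ell\,{\rm Im}\,q,\qquad({\rm Im}\,q)^2=2Mr\sin^2\frac\chi2 .
\tag{22}
$$

The Phragmén–Lindelöf principle in Nevanlinna's form [14] states that a nonnegative subharmonic function vanishing continuously on the real axis satisfies

$$
u\le a\,{\rm Im}\,E,\qquad a=\liminf_{r\to\infty}\frac{2}{\pi r}\int_0^\pi u(re^{i\chi})\sin\chi\,d\chi .
$$

By (22), $a$ is finite. Inserting both bounds on $u$ into the definition of $a$ gives

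$$
a\le\frac2\pi\int_0^\pi\min\Big\{a\sin\chi,\ 4M\sigma^2\sin^2\frac\chi2\Big\}\sin\chi\,d\chi .
$$

If $a>0$, the second entry is the smaller one near $\chi=0$, and the right side is less than $a$. Hence $a=0$. The symmetry $t(-\bar q)=\overline{t(q)}$ then gives $|t|\le1$ for all ${\rm Im}\,q>0$.

The Poisson–Jensen inequality for bounded analytic functions, together with $\mathcal T\ge|t|^2$, now yields

$$
\langle\ln\mathcal T\rangle_\kappa\ge2\ln\theta(\kappa/M).
\tag{23}
$$

For a one-body potential without bound states, the same relation holds with equality. This is the standard dispersion relation for the transmission amplitude [15]. Applying it to $V_{\rm eff}$ and using (13) proves (5).

We turn to the high barrier $\lambda V$. The one-body WKB estimate gives $\ln\varphi(\ell+1)=S+o(S)$. Let $p_n$ be the thermal weights of the internal levels $E_n$. Since $\mathcal T_\beta\ge p_0\mathcal T$, equations (20) and (23) give, for $\kappa=M$,

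$$
\langle-\ln\mathcal T_\beta\rangle_\kappa\le2S+o(S).
\tag{24}
$$

For the converse we use the scattering states of unit incident flux and total energy $W\le\lambda^{3/4}$. Any such state $\psi$ and any real Lipschitz function $f(x)$ of compact support satisfy Agmon's identity [16],

$$
\langle f\psi|H_0+\lambda V-W|f\psi\rangle=\frac1{2m}\|f'\psi\|^2 .
\tag{25}
$$

On $[-\ell+\delta,\ell-\delta]$ take $f=e^h$, where $h$ is $1-\delta$ times the distance to the ends of that interval in the metric $\sqrt{2m\lambda V}\,dx$. Let $f$ fall linearly to zero at $\pm\ell$. For large $\lambda$ we have $\lambda V-W-h'^2/2m\ge1$ on the interval. Since $H_0\ge0$, the integral of $e^{2h}|\psi|^2$ over it is at most $(W+1/2m\delta^2)\|\psi\|_\ell^2$, where $\|\cdot\|_\ell$ is the norm on $|x|\le\ell$.

Let $x_*$ be the point that divides the action $S$ into equal halves. As $\delta$ is arbitrary, the norm of $\psi$ in a slowly shrinking neighborhood of $x_*$ is at most $e^{-S/2+o(S)}\|\psi\|_\ell$. The same bound holds for $\partial_x\psi$, by (25) with $f$ supported near $x_*$ and the inequality $p^2/2m\le H_0+E_0$.

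Let $\psi_i$ be incident from the left in channel $i$, and $\hat\psi_k$ from the right in channel $k$. Their bilinear current is conserved. Evaluating it at $X\to+\infty$ and at fixed $x$ expresses the transmission amplitude between these channels as

$$
i\,t_{ki}=\frac1{2m}\int\prod_jdx_j\,\big(\hat\psi_k\,\partial_x\psi_i-\psi_i\,\partial_x\hat\psi_k\big).
$$

Averaging over $x$ near $x_*$, we get

$$
\Big(\sum_{k,i}|t_{ki}(W)|^2\Big)^{1/2}\le e^{-S+o(S)}\,\mathcal N(W),\qquad \mathcal N(W)=\sum_\psi\|\psi\|_\ell^2,
\tag{26}
$$

where the last sum runs over all open channels and both directions of incidence.

The function $\mathcal N$ may be large at resonances, but its integral is controlled. The scattering states are orthonormal, and $V\ge0$ can only decrease the heat kernel. Hence, for every $\tau>0$,

$$
\int_0^\infty\frac{dW}{2\pi}\,e^{-\tau W}\mathcal N(W)\le{\rm tr}\big[\mathbf 1(|x|\le\ell)\,e^{-\tau H_0}\big]<\infty ,
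\tag{27}
$$

and the bound is independent of $\lambda$.

Now $\sqrt{\mathcal T_\beta(E)}\le\sum_n\sqrt{p_n}\,\big(\sum_k|t_{kn}(E+E_n)|^2\big)^{1/2}$. Integrate this over a fixed interval $0<E<E_*$. The terms with $E_*+E_n>\lambda^{3/4}$ contribute $O(e^{-\beta\lambda^{3/4}/4})$, which is negligible because $S\propto\lambda^{1/2}$. For the other terms we use (26), and (27) with $\tau<\beta/2$. The result is

$$
\int_0^{E_*}\sqrt{\mathcal T_\beta(E)}\,dE\le e^{-S+o(S)} .
\tag{28}
$$

Consider the nonnegative function $-\ln\mathcal T_\beta/2S$. By (28) and Markov's inequality, the set where it is below $1-\delta$ has vanishing weight for every $\delta>0$. By (24), its average is at most $1+o(1)$. It therefore converges to $1$ in the mean. The weights for different $\kappa$ have bounded ratios, so (6) holds for every $\kappa$.

A rectangular barrier of height $V_0$ and width $d$ illustrates these results. For sufficiently small $E$, equation (4) reads

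$$
\frac{c\,E}{V_0\sinh^2(d\sqrt{2mV_0})}\ \le\ \mathcal T(E)\ <\ \frac{4E}{V_0\sinh^2(d\sqrt{2mV_0})},
\tag{29}
$$

with $c$ independent of $V_0$. This fixes both the exponent and the dependence of the prefactor on the height. For large $V_0$, the effective equation gives instead the exponent $2\int\sqrt{2MV_{\rm eff}}\,dX$. Smearing can only increase $\int\sqrt V$, by concavity. At any temperature this exponent is thus too large by a factor of at least $\sqrt{M/m}$. Under a high barrier the particle crosses before the oscillators can follow it, as the sudden approximation [7] assumes.

For a weak barrier $\lambda V$, $\lambda\to0$, the situation is different. Let the body be incident in the ground state or in the first excited state, which is nondegenerate. Define $|e_q\rangle$ with that state and the unscaled $V$. In the incident channel, separate $e^{iq(X-X')}$ from $e^{iq|X-X'|}$. Then $K=\lambda[(iM/q)|e_q\rangle\langle e_q|+K']$, with $K'$ bounded as $q\to0$. Inverting the term of rank one gives the transition matrix element to any final state $e_f$ as

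$$
\frac{\lambda\langle e_f|(1+\lambda K')^{-1}|e_q\rangle}{1+(iM\lambda/q)\langle e_q|(1+\lambda K')^{-1}|e_q\rangle}.
\tag{30}
$$

For the ground state this gives $1/G=\lambda\int V+O(\lambda^2)$, and the same holds for $G_B$ and $G_{\rm eff}$. Both limits in (4) then tend to $m/M$, so the bound by the effective equation is sharp.

Formula (30) also shows why (4) requires a cold body. A body in the first excited state can be transmitted in the ground state, with momentum close to $q_1=\sqrt{2M\Omega_1}$. As $q\to0$, the probability of this process is asymptotic to

$$
\frac{q}{q_1}\left[\,g_1q_1\,e^{-\sigma^2q_1^2/2}\,\frac{|\hat V(q_1)|}{\hat V(0)}+O(\lambda)\right]^2,
\tag{31}
$$

where $\hat V$ is the Fourier transform of $V$. This is Wigner's threshold law for an exothermic process [17]. If $\hat V(q_1)\ne0$ and $\lambda$ is small, $\mathcal T_\beta$ is at least of order $\sqrt E$ at every positive temperature. The bare and effective transmissions are of order $E$. A warm, slow body can therefore be transmitted more than either of them by an unbounded factor, an effect that the thermal averaging of [2] removes.

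Nor can $\mathcal T<\mathcal T_B$ hold on a range of energies common to all barriers. Given $0<E<\Omega_1$, take a weak rectangular barrier of width $\pi/q$. The Born reflection amplitude of the body is proportional to $\hat V(2q)=0$. That of the bare particle is proportional to $\hat V(2q\sqrt{m/M})\ne0$. Hence $\mathcal T(E)>\mathcal T_B(E)$ for small $\lambda$.

These results agree in sign with the semiclassical suppression of [1], and extend it to the full threshold transmission, including thin barriers and strong coupling. They do not conflict with the enhancements in [3–5], which concern finite energies or a comparison with a structureless body. Some questions remain open. We have not optimized $c$. We have shown that the supremum over barriers of the ratio in (4) lies between $m/M$ and $1$, but have not determined it. Because (6) holds in the mean, it does not exclude narrow resonances.

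In conclusion, harmonic internal modes in their ground state always reduce the threshold transmission through a repulsive barrier of finite range. For a given body and range, the factor lost stays bounded however high the barrier is. The renormalized mass and potential of [2] give a rigorous lower bound, which becomes exact at threshold for weak barriers. For high barriers the exponent, in the mean over energies, is that of the bare particle at every internal temperature.

---

[1] A. O. Caldeira and A. J. Leggett, Ann. Phys. (N.Y.) **149**, 374 (1983).

[2] A. H. Castro Neto and A. O. Caldeira, arXiv:cond-mat/9306002.

[3] N. Saito and Y. Kayanuma, J. Phys.: Condens. Matter **6**, 3759 (1994); F. M. Pen'kov, arXiv:hep-ph/9912546.

[4] V. V. Flambaum and V. G. Zelevinsky, J. Phys. G **31**, 355 (2005); C. A. Bertulani, V. V. Flambaum and V. G. Zelevinsky, arXiv:0705.2729.

[5] N. Ahsan and A. Volya, arXiv:1010.3973.

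[6] G. F. Bonini, A. G. Cohen, C. Rebbi and V. A. Rubakov, arXiv:quant-ph/9901062; F. Bezrukov and D. Levkov, arXiv:quant-ph/0312144.

[7] H. Esbensen, J.-Q. Wu and G. F. Bertsch, Nucl. Phys. A **411**, 275 (1983); A. B. Balantekin and N. Takigawa, Rev. Mod. Phys. **70**, 77 (1998).

[8] D. M. Andrade and M. S. Hussein, arXiv:0904.1801.

[9] R. P. Feynman, Phys. Rev. **97**, 660 (1955).

[10] G. Zames and P. L. Falb, SIAM J. Control **6**, 89 (1968).

[11] V. Hakim and V. Ambegaokar, Phys. Rev. A **32**, 423 (1985).

[12] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vol. IV (Academic Press, 1978), Theorem XIII.13. If $K$ is a meromorphic family of compact operators on a connected domain, with principal parts of finite rank, and $1+K$ is invertible at one point, then $(1+K)^{-1}$ is meromorphic.

[13] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 1983), Sec. 8.8.

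[14] L. V. Ahlfors, Trans. Amer. Math. Soc. **41**, 1 (1937).

[15] P. Deift and E. Trubowitz, Commun. Pure Appl. Math. **32**, 121 (1979).

[16] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[17] E. P. Wigner, Phys. Rev. **73**, 1002 (1948).
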